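\documentclass[reqno, 12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage[linktocpage,colorlinks,linkcolor=magenta,citecolor=magenta]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Fb}{\mathbf{F}}
\newcommand{\Mb}{\mathbf{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\OI}{\textnormal{OI}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

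\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\bf Definition}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\title[Bounding Gr\"obner bases and free resolutions]{Bounding Gr\"obner bases and free resolutions of OI-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gr\"obner bases and free resolutions over a Noetherian polynomial OI-algebra can be computed by finite algorithms, but these do not tell in advance in which width they will stop. We give a priori bounds in terms of the fast-growing functions $F_\alpha$. For $c$ rows of variables and input of size $n$, the $p$-th module in a minimal free resolution is generated in widths at most $p+F_{\omega^c+1}(g(n))$, where $g$ is primitive recursive. This level is optimal for every $c\ge2$. For a lexicographic order, Gr\"obner bases stabilize in a width bounded by $F_\alpha(n)$ with $\alpha<\omega^{c+1}$. If $c\ge2$, no monomial order admits a bound below level $\omega^c+1$.
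\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Over a Noetherian polynomial ring, the algorithms for syzygies and Gr\"obner bases come with a priori bounds. The degrees that occur are at most doubly exponential, by work of Hermann \cite{He} and Dub\'e \cite{Du}, and the examples of Mayr and Meyer \cite{MM} show that this growth is attained. In this paper we prove upper and lower bounds of this kind for OI-modules, where the main quantity to be bounded is the width.

Let $\Pb$ be the polynomial OI-algebra with $c$ rows of variables over a field, and let $\Mb$ be a submodule of a finitely generated free $\Pb$-module. Nagel and R\"omer \cite{NR} proved that $\Mb$ has a finite Gr\"obner basis. Morrow and Nagel \cite{MN} showed that such a basis, and any given number of steps of a minimal free resolution, can be computed in finite time. They left open the problem of estimating the width $n_0$ in which Gr\"obner bases stabilize. Related algorithms for ideals appear in \cite{GhLa,GhLo,HKL}. In this setting termination rests on Higman's lemma for words over $\N^c$, whose quantitative forms \cite{HSS,ScSc} lie around level $\omega^{\omega^c}$ of the fast-growing hierarchy. Much more is known when there are no variables: G\"unt\"urk\"un and Snowden \cite{GS} proved that the widths in a resolution grow linearly, and Gan and Li \cite{GL} gave an elementary bound.

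We show that the true growth is one exponential lower in the ordinals than Higman's lemma suggests. Suppose $\Mb$ is given by data of size $n$. Then $\Mb$ has a free resolution, minimal in the graded case, whose $p$-th module is generated in widths at most
\[
p+F_{\omega^c+1}(g(n))
\]
for every $p$, where $g$ is primitive recursive (Theorem \ref{thm:resolution}). For the lexicographic order that compares monomials column by column, we deduce that $n_0\le F_\alpha(n)$ for some $\alpha<\omega^{c+1}$ (Theorem \ref{thm:groebner}). Conversely, for $c\ge2$ there are graded modules of size $O(n)$ whose first syzygies need width $F_{\omega^c+1}(n)$, and whose Gr\"obner bases need half this width for every monomial order (Theorem \ref{thm:lower}). Thus the level of the bound for resolutions is optimal. For the lexicographic order, $n_0$ has a multiply recursive bound for each $c$, and no multiply recursive bound works for all $c$. We do not obtain the upper bound on $n_0$ for arbitrary monomial orders (see Remark \ref{rem:open}).

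The upper bounds are proved by induction on the Hilbert polynomials of subschemes of $\PP^c$. In Section \ref{sec:hilbert} we attach ideals of operators to families of such subschemes. In Section \ref{sec:cut} we describe how to remove from a module a long run of columns that all lie on one subscheme, and Section \ref{sec:res} carries out the induction. The use of determinantal ideals and Grassmannians is modeled on the work of Sam and Snowden \cite{SS}. Inserting many alternating tensors to clear denominators is a device from the theory of polynomial identities \cite{KR}, and our hyperplane sections follow Mumford \cite{Mu}. Gr\"obner bases are treated in Section \ref{sec:groebner}. The examples of Section \ref{sec:lower} use reversible subroutines in the manner of \cite{MM}. For non-reversible nets with ordered data, fast-growing lower bounds were given in \cite{HSS}.

\section{Preliminaries}
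We fix a field $K$ and an integer $c\ge1$, and we use the notation of \cite{MN}. Thus $\Pb_l=K[x_{i,j}: i\in[c],\,j\in[l]]$, and $\Fb=\bigoplus_{i=1}^s\Fb^{\OI,d_i}$ is a free $\Pb$-module. A submodule $\Mb\subseteq\Fb$ has \emph{size at most $n$} if $s,d_i\le n$ and $\Mb$ is generated by at most $n$ elements of width and degree at most $n$. We always assume $n\ge1$.

The fast-growing functions are defined by
\[
F_0(n)=n+1,\qquad F_{\alpha+1}(n)=F_\alpha^{n+1}(n),\qquad F_\lambda(n)=F_{\lambda[n]}(n),
\]
where exponents denote iteration and $(\gamma+\omega^{j+1})[n]=\gamma+\omega^j(n+1)$ in Cantor normal form. For $\alpha<\omega^\omega$ let $\|\alpha\|$ be the sum of the coefficients of $\alpha$, and let $\oplus$ denote coefficientwise addition. Each $F_\alpha$ is increasing, $F_\beta\le F_{\beta\oplus\alpha}$, and $F_\beta(n)\le F_\alpha(n)$ if $\beta\le\alpha$ and $\|\beta\|\le n$ (see \cite{Sch,ScSc}). We call a function \emph{tame} if it is bounded by some $F_\alpha$ with $\alpha<\omega^{c+1}$. Tame functions are closed under composition and iteration. The following estimate will be used three times.

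\begin{lem}\label{lem:recursion}
Let $\Phi(n)\ge n$ be increasing. Let $R_\alpha$, $\alpha\le\omega^c$, be nondecreasing functions with $R_\alpha(n)\le\Psi_\alpha^{\Phi(n)}(n)$, where
\[
\Psi_\alpha(n)=\max\{\Phi(n),\ R_\beta(\Phi(n))\;:\;\beta<\alpha,\ \|\beta\|\le\Phi(n)\}.
\]
If $\Phi$ is tame, then so is $R_{\omega^c}$. If $\Phi$ is primitive recursive, then $R_{\omega^c}\le F_{\omega^c+1}\circ g$ with $g$ primitive recursive.
\end{lem}

\begin{proof}
Choose $\gamma=\omega^cj+k$ with $F_\gamma(n)\ge\max\{3\Phi(n),2n+\|\gamma\|+2\}$, where $j=0$ in the second case. For $\alpha<\omega^c$ put $\delta=\gamma\oplus\alpha\oplus\alpha$. We claim $R_\alpha\le F_{\delta+2}$. By induction $\Psi_\alpha(n)\le F_\delta(F_\gamma(\Phi(n)))\le F_\delta^3(n)$, and so $R_\alpha(n)\le F_{\delta+1}(3\Phi(n))\le F_{\delta+2}(n)$. For $\alpha=\omega^c$ the same estimate of $\Psi_\alpha(n)$ holds with $\delta=\omega^c(j+1)$ if $n\ge\|\gamma\|$. Hence $R_{\omega^c}(n)\le F_{\delta+1}(3\Phi(n)+\|\gamma\|)$.
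\end{proof}

It will be convenient to homogenize each column separately. Let $A=K[x_0,\dots,x_c]$. A \emph{word} is a finite sequence $w=w_1\cdots w_l$ of nonnegative integers. Its positions are called \emph{columns}, $|w|=l$ is its \emph{width}, and a factorization $w=uv$ is a \emph{cut}. Put $A_w=A_{w_1}\otimes\cdots\otimes A_{w_l}$.

\begin{defn}
Let $\Pc$ be the $K$-linear category whose objects are words and whose morphisms, called \emph{operators}, are
\[
\Pc(z,w)=\bigoplus_{\varepsilon\in\textnormal{Hom}_{\OI}([|z|],[|w|])}A_{w-\varepsilon z}.
\]
Here $\varepsilon z$ has entry $z_i$ in column $\varepsilon(i)$ and zeros elsewhere. An operator first applies $\varepsilon$ and then multiplies. Let $\Pc_e$ be the full subcategory of words with all entries at least $e$. A \emph{module} is a linear functor from some $\Pc_e$ to modules over a polynomial ring $B$ over $K$. Restricting it to $\Pc_{e'}$ is called \emph{truncation} at $e'$. The \emph{free} modules are the sums of modules $P^z=B\otimes\Pc_e(z,-)$.
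\end{defn}

Concatenation defines a tensor product on $\Pc$, and
\begin{equation}\label{eq:split}
\Pc(z,uv)=\bigoplus_{z=z'z''}\Pc(z',u)\otimes\Pc(z'',v).
\end{equation}
An operator is also a sum of tensor products along any cut of its source. To \emph{insert} $f\in A_w=\Pc(\emptyset,w)$ at a cut $uv$ means to apply $\id_u\otimes f\otimes\id_v$.

An \emph{ideal} is a family of subspaces $\af(z,w)\subseteq\Pc(z,w)$ that is closed under composition and tensor product with arbitrary operators on either side. Ideals of $\Pc_e$ are defined in the same way, and $\la f\ra$ is the ideal generated by $f$. The \emph{product} $\af\bfr$ is the span of all $\phi\otimes\psi$ with $\phi\in\af$ and $\psi\in\bfr$. It is an ideal, and powers of ideals refer to this product. We say that $\af\subseteq\bfr$ \emph{at $z$} if $\af(z,-)\subseteq\bfr(z,-)$. Such inclusions suffice for testing whether an ideal kills a module, since this can be checked on generators. At most $|z|$ factors of a product have a nonempty source, so
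\begin{equation}\label{eq:pigeon}
\af\subseteq\bfr\text{ at }\emptyset\quad\text{implies}\quad\af^{N+|z|}\subseteq\bfr^N\text{ at }z.
\end{equation}

As for FI-modules \cite{CE,GL15}, widths are measured by a Koszul complex. Put
\[
\Kc_i(M)(w)=\bigoplus_{T\subseteq[|w|],\ |T|=i}A_{w|T}\otimes M(w|T^c),
\]
where the differential is the alternating sum of the insertions of one column of $T$. Denote the homology by $H_i(M)$. The functor $\Kc$ is exact and commutes with truncation. The complex $\Kc(P^z)(w)$ is a sum of augmented chain complexes of the simplices on the sets $[|w|]\setminus\textnormal{im}(\varepsilon)$, so it has homology only for $i=0$ and $|w|=|z|$. A module is generated in widths at most $r$ if and only if $H_0$ vanishes in larger widths.

\begin{defn}
A module $M$ is \emph{$r$-regular} if $H_i(M)(w)=0$ whenever $|w|>i+r$ and all entries of $w$ are at least $r$.
\end{defn}

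The \emph{size} of a finitely presented module is the maximum of $e$, the number of variables of $B$, the numbers of generators and relations, the widths and entries of their words, and the degrees of the coefficients in $B$. Sizes of elements, maps and projective schemes are defined similarly. We call a quantity \emph{bounded} if it is at most a primitive recursive function, depending only on $c$, of the sizes of the data at hand. We use freely that, over polynomial rings, kernels, intersections, saturations, eliminations and solutions of linear systems have bounded size \cite{He,Se}.

For fixed $l$, the sum $M_l=\bigoplus_{|w|=l}M(w)$ is a multigraded module over $B\otimes A^{\otimes l}$. We call $M$ \emph{explicit} if each $M_l$ and the insertion maps into it have size bounded in terms of $l$ and the data. Modules of bounded size are explicit, and so are their truncations and the kernels and cokernels of maps of bounded size. The same terminology applies to modules with values in coherent sheaves on $\PP^q_B$, which we represent by graded modules.

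\begin{lem}\label{lem:size}
Count $r$ among the data.
\begin{enumerate}
\item An explicit module has bounded size if $H_0$ and $H_1$ vanish in widths above $r$.
\item Let $M\to M'$ be a map of bounded size. If $M'$ and the cokernel are $r$-regular, then the kernel, truncated at $r$, has bounded size.
\item Let $\mathcal M$ be explicit and $r$-regular with values in sheaves on $\PP^q_B$. For some bounded $m\ge0$, the module $\Gamma(\mathcal M(m))$ is $(r+q)$-regular, and its truncation at $r$ has bounded size.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), take generators of the $M_l$ with $l\le r$, and then relations in the same widths. Part (ii) follows from (i) and the long exact homology sequences.

For (iii), truncate at $r$ and repeat the construction in (i). This gives an exact sequence $\mathcal F^{q+1}\to\cdots\to\mathcal F^0\to\mathcal M\to0$ of bounded size, where each $\mathcal F^i$ is a sum of modules $\Oc(-a)\otimes P^z$. Let $m$ exceed all these $a$. Then $\mathcal M(m)$ has no higher cohomology, and $\Gamma(\mathcal F^1(m))\to\Gamma(\mathcal F^0(m))$ presents $\Gamma(\mathcal M(m))$. Moreover, $\Kc(\mathcal M(m))(w)$ is a complex of acyclic sheaves that is exact in degrees below $|w|-r$. Its complex of sections is therefore exact in degrees below $|w|-r-q$.
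\end{proof}

Extending $K$ affects neither regularity nor leading monomials. Until Section \ref{sec:lower} we may thus assume that $K$ is algebraically closed.

\section{Hilbert Schemes and Ideals of Operators}\label{sec:hilbert}
We first recall the theorems of Macaulay and Gotzmann (see \cite[Chapter 4]{BH}, \cite{Go}, \cite{IK}). The Hilbert polynomial of a closed subscheme of $\PP^c$ can be written uniquely as
\[
h(t)=\sum_{i=1}^{g}\binom{t+a_i-i+1}{a_i},\qquad a_1\ge\cdots\ge a_g\ge0.
\]
We put $o(h)=\sum\omega^{a_i}\le\omega^c$, so that $\|o(h)\|=g$ is the Gotzmann number. For $e\ge1$ and $0\le r\le\dim A_e$ there is a unique such polynomial $h=h_{e,r}$ with $g\le e$ and $h(e)=r$. Both $o(h_{e,r})$ and the values $h_{e,r}(d)$ with $d\ge e$ increase strictly with $r$.

Let $G$ be the Grassmannian of rank $r$ quotients of $A_e$. Let $V=\bigoplus_{d\ge e}V_d$ be the quotient of $A_{\ge e}\otimes\Oc_G$ by the ideal generated by the tautological subbundle. By Macaulay's theorem, the fibers of $V_d$ have dimension at most $h(d)$. By Gotzmann's theorem, the Hilbert scheme $H$ of $h$ is the subscheme of $G$ defined by the Fitting ideal $\textnormal{Fit}_{h(e+1)-1}(V_{e+1})$. On $H$ each $V_d$ is locally free of rank $h(d)$. It is the direct image of $\Oc(d)$ from the universal subscheme, compatibly with base change, and so it does not depend on $e$.

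Let $\df_{e,r}$ be the ideal generated by the alternating tensors
\[
[v_1,\dots,v_r]=\sum_\pi\textnormal{sgn}(\pi)\,v_{\pi(1)}\otimes\cdots\otimes v_{\pi(r)},\qquad v_i\in A_e.
\]
We write $a\mapsto\hat a$ for the map $\bigwedge^rA_e\to A_e^{\otimes r}$ given by this formula, and also for tensor products of such maps.

\begin{lem}\label{lem:cramer}
The following inclusions hold at $\emptyset$, with bounded $k$.
\begin{enumerate}
\item $\df_{e,r}^k\la f\ra\subseteq\df_{e,r+1}$ if $f\in A_w$ vanishes in $\bigotimes_jV_{w_j}$ on $G$.
\item $\df_{d,\,h_{e,r}(d)+1}^k\subseteq\df_{e,r+1}$ if $d\ge e$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $E=\bigwedge^rA_e$, and let $R$ be the Pl\"ucker ring of $G$. The tautological subbundle is generated by the elements
\[
\kappa=\sum_i(-1)^i\Big(\bigwedge_{j\ne i}v_j\Big)\otimes v_i\in R_1\otimes A_e,\qquad v_0,\dots,v_r\in A_e.
\]
Hence, for bounded $k$ and every $a\in E^{\otimes k}$, we have $a\otimes f=\sum a_i\,\phi_i(\kappa_i)$ in $R_k\otimes A_w$, with $a_i\in R_{k-1}$ and $\phi_i\in\Pc(e,w)$. Note that $\hat\kappa=\pm[v_0,\dots,v_r]$. If $b\in E^{\otimes k}$ maps to zero in $R_k$, then the multilinear form $\hat b$ vanishes on all tuples in $A_e^\vee$ of rank at most $r$. The ideal of $(r+1)$-minors of a generic matrix is prime, so $\hat b\in\df_{e,r+1}$. It follows that $\hat a\otimes f\in\df_{e,r+1}$.

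(ii) For each $r'\le r$, the sheaf $V_d$ on the Grassmannian of rank $r'$ quotients is locally generated by $h_{e,r}(d)$ elements. Longer alternating tensors therefore vanish there, and (i) gives $\df_{e,r'}^k\df_{d,h_{e,r}(d)+1}\subseteq\df_{e,r'+1}$. Since $\df_{e,0}$ is the unit ideal, the claim follows by induction on $r'$.
\end{proof}

For the rest of this section and the next, fix $h\ne0$ with Gotzmann number $g$, and a closed subscheme $S\subseteq H$. All words have entries at least $g$.

\begin{defn}
On $S$ put $\Omega(w)=V_{w_1}\otimes\cdots\otimes V_{w_l}$. This is a functor on $\Pc_g$ that respects tensor products. Let $\pf_S$ be the ideal of operators $\phi$ with $\Omega(\phi)=0$. A \emph{determinantal ideal} is a nonempty product of ideals $\df_{d,h(d)}$ with $d\ge g$.
\end{defn}

A \emph{frame} is a finite nonempty set $I$ of integers $d\ge g$. It defines an embedding of $S$ into the projective space with linear forms $E=\bigotimes_{d\in I}\bigwedge^{h(d)}A_d$. For $a\in E$ we have $\hat a\in A_\varpi$, where the word $\varpi$ lists each $d\in I$ exactly $h(d)$ times. The section $\Omega(\hat a)$ is the image of $a$ under the inclusion of the subbundle $\Oc(1)\subseteq\Omega(\varpi)$.

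A \emph{chart} is an element $\sigma=\bigotimes_dv_{d,1}\wedge\cdots\wedge v_{d,h(d)}$ of $E$ that vanishes at no associated point of $S$. General elements of this form are charts, so $E$ has a basis of charts. On the affine open set $S_\sigma$ the $v_{d,i}$ form a basis of $V_d$, and $\Omega(\hat\sigma)$ generates a direct summand of $\Omega(\varpi)$. An operator lies in $\pf_S$ as soon as it vanishes over $S_\sigma$. We write $\hat\sigma^k$ for the $k$-th tensor power.

\begin{rem}\label{rem:det}
(i) Let $\tf$ be determinantal, and let $d$ be at least as large as all degrees that occur in $\tf$. By Lemma \ref{lem:cramer}(ii) and \eqref{eq:pigeon}, at any given word $\tf$ contains a bounded power of $\df_{d,h(d)}$. In particular $\hat\sigma^k\in\tf$ for bounded $k$ if the frame contains such a $d$. We always choose frames in this way.

(ii) Let $\sigma$ run through a basis of $E$. By the pigeonhole principle, at any given word $\sum_\sigma\la\hat\sigma^k\ra$ contains a determinantal ideal of bounded size.
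\end{rem}

\begin{lem}\label{lem:density}
Let $z$ have entries in $I$, and let $\xi\colon\Omega(z)\to\Omega(w)$ be a linear map over $S_\sigma$. For every $k$ above some bounded value there is $\hat\xi\in\Pc(z,\varpi^kw)$ with $\Omega(\hat\xi)=\Omega(\hat\sigma^k)\otimes\xi$.
\end{lem}

\begin{proof}
The ring of $S_\sigma$ is generated by the functions $a/\sigma$ with $a\in E$, and these are represented by $\hat a$. The $i$-th coordinate function on $V_d$ is represented by the operator obtained from $\hat\sigma$ by putting the input column in the place of $v_{d,i}$. Elements of $A_w$ represent themselves. Every $\xi$ is a sum of tensor products of such maps, and extra factors $\hat\sigma$ make the exponents agree.
\end{proof}

In particular, if $v_i\in A_z$ form a basis of $\Omega(z)$ over $S_\sigma$ with dual basis $\xi_i$, then
\begin{equation}\label{eq:theta}
\theta_z=\hat\sigma^k\otimes\id_z-\sum_i\hat\xi_i\otimes v_i\ \in\ \pf_S.
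\end{equation}

The next result will start our induction and allow us to pass to hyperplane sections.

\begin{prop}\label{prop:ideals}
In each of the following cases there is a determinantal ideal $\tf$ of bounded size with the stated property.
\begin{enumerate}
\item For $e\ge g$, one has $\tf\pf_H\subseteq\df_{e,h(e)+1}$ at $\emptyset$ in $\Pc_e$.
\item For a chart $\tau$, a word $z$ and $S'=S\cap\{\tau^j=0\}$, one has $\tf\pf_{S'}\subseteq\pf_S+\la\hat\tau^j\ra$ at $z$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with a uniformity statement for any closed $S'\subseteq H$ and any frame. The complex $\Kc(\Omega)(w)$ is the tensor product of the surjections $A_{w_i}\otimes\Oc_{S'}\to V_{w_i}$, so it has homology only in degree $|w|$. Thus the kernel $\mathcal N$ of $\Oc_\PP\otimes P^\emptyset\to\Omega$ is $e$-regular on $\Pc_e$. By Lemma \ref{lem:size}(iii), some $\Gamma(\mathcal N(m))$ has generators of bounded size, and so has its preimage in $E^{\otimes m}\otimes P^\emptyset$. Applying $a\otimes f\mapsto\hat a\otimes f$ we obtain elements $f_i\in\pf_{S'}(\emptyset,-)$ of bounded size such that
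\begin{equation}\label{eq:uniform}
\hat a\otimes f\in\sum\la f_i\ra\quad\text{for all }a\in E^{\otimes m}\text{ and all }f\in\pf_{S'}(\emptyset,-).
\end{equation}

(i) Use \eqref{eq:uniform} with $S'=H$ and $I=\{e\}$. On $G$ the sheaf $V_{e+1}$ is locally generated by $h(e+1)$ elements, so its exterior power of this order is killed by the ideal of $H$. Hence $\delta\otimes f_i$ vanishes on $G$ for each generator $\delta$ of $\df_{e+1,h(e+1)}$. Now apply Lemma \ref{lem:cramer}(i).

(ii) Enlarge the frame of $\tau$ so that it contains the entries of $z$. Let $\sigma$ be a chart of $S$ for the new frame. Replace the corresponding factors of $\sigma$ by those of $\tau$ to obtain $\tau'$, and note that $\hat\tau'\in\la\hat\tau\ra$. Over $S_\sigma$ each $\Omega(f_i)$ is divisible by $(\tau'/\sigma)^j$. By Lemma \ref{lem:density}, some $\hat\sigma^l\otimes f_i$ is therefore congruent modulo $\pf_S$ to an element $(\hat\tau')^j\otimes f_i'$. Together with \eqref{eq:uniform}, this gives a bounded $l$ with $\hat\sigma^l\otimes f\in\pf_S+\la\hat\tau^j\ra$ for all $f\in\pf_{S'}(\emptyset,-)$.

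Now let $\phi\in\pf_{S'}$ have as its source a suffix of $z$. As in \eqref{eq:theta},
\[
\hat\sigma^{k+l}\otimes\phi\equiv\sum_i\hat\xi_i\otimes\hat\sigma^l\otimes\phi(v_i)\pmod{\pf_S}.
\]
The right-hand side lies in $\pf_S+\la\hat\tau^j\ra$. We conclude by Remark \ref{rem:det}(ii).
\end{proof}

\section{Cut Modules and Their Sections}\label{sec:cut}
We keep the above notation, write $\pf=\pf_S$, and fix a determinantal ideal $\tf$. Sheaves are quasi-coherent sheaves on $S\times\textnormal{Spec}\,B$. The following notion models a module in which a long run of columns, all lying on a subscheme parametrized by $S$, has been placed at a cut.

\begin{defn}
A \emph{cut module} is a sheaf-valued bilinear functor $X$ on $\Pc_e\times\Pc_e$ together with maps
\[
\lambda\colon X(uw,v)\to X(u,v)\otimes\Omega(w),\qquad\rho\colon X(u,wv)\to X(u,v)\otimes\Omega(w).
\]
These maps are required to be natural in $u,w,v$, to be compatible with concatenation in $w$, to be the identity for $w=\emptyset$, and to commute with each other. We say that they \emph{absorb} $w$.

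An ideal \emph{kills $\ker\lambda$} if, acting on $u$, it kills the kernel of the first map for all $u,w,v$. It \emph{kills $\ker\rho$} if, acting on $v$, it kills the kernel of the second.
\end{defn}

We attach two sheaf-valued modules to $X$. Let $X^\flat(u,v)\subseteq X(u,v)$ be the common kernel of absorbing the last column of $u$ and of absorbing the first column of $v$. We call these the \emph{boundary columns}; an empty word imposes no condition. Put
\[
Y(X)(w)=\bigoplus_{w=uv}X^\flat(u,v).
\]
An operator that inserts a column at the cut acts as zero on $X^\flat(u,v)$, and all other operators act as in $X$.

Let $\Theta(X)(w)$ consist of the families $s=(s_{u,v})\in\prod_{w=uv}X(u,v)$ such that $\lambda(s_{uw',v})=\rho(s_{u,w'v})$ whenever $w=uw'v$. This common value is the \emph{component of $s$ on the interval $w'$}. Operators act through \eqref{eq:split}, that is, $((\phi\otimes\psi)s)_{u',v'}=X(\phi,\psi)s_{u,v}$ for $\phi\colon u\to u'$ and $\psi\colon v\to v'$.

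\begin{rem}\label{rem:split}
Over an affine open set, choose splittings of the maps $A_d\otimes\Oc\to V_d$. Inserting next to the cut then gives sections of $\lambda$ and $\rho$, and hence a decomposition of sheaves
\[
X(u,v)=\bigoplus_{u=u'u'',\ v=v''v'}X^\flat(u',v')\otimes\Omega(u''v'')
\]
that is natural in $X$. Absorbing a word kills the summands that have a boundary column in this word and is injective on the sum of the others. Consequently $\ker\lambda$, $\ker\rho$ and $Y(X)$ are exact in $X$, and $\ker(\lambda\rho)=\ker\lambda+\ker\rho$.
\end{rem}

\begin{lem}\label{lem:theta}
If $Y(X)$ is $r$-regular, then so is $\Theta(X)$.
\end{lem}

\begin{proof}
Let $\Kc'(u,v)$ be the Koszul complex of $X^\flat$ in which $T$ avoids the boundary columns. Since insertions at the cut act as zero,
\begin{equation}\label{eq:koszulY}
\Kc(Y(X))(w)=\bigoplus_{w=uw'v}\Kc'(u,v)\otimes A_{w'}[\,|w'|\,].
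\end{equation}

Order the factorizations $w=uw'v$ lexicographically by $(|u|,|v|)$, so that an interval precedes its subintervals. Filter $\Theta(X)(w)$ by the first interval on which a section has a nonzero component. This component lies in $X^\flat(u,v)\otimes\Omega(w')$. Every element of this sheaf occurs locally: an element of $X^\flat(u,v)$ is a section over $uv$ supported at a single cut, and we may insert any element of $A_{w'}$ there.

Now filter $\Kc(\Theta(X))(w)$ by the positions in $w$ of the two boundary columns of this first interval. The differential respects the filtration, because deleting a column can only move the boundary columns of an interval outwards. The graded pieces are the complexes $\Kc'(u,v)\otimes\Kc(\Omega)(w')$. The second factor is quasi-isomorphic to a locally free sheaf in degree $|w'|$. Comparing with \eqref{eq:koszulY} gives the claim.
\end{proof}

\begin{lem}\label{lem:kill}
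Let $X$ be a cut module and $\qf$ an ideal.
\begin{enumerate}
\item If $\tf\pf\qf$ kills $X$ in the second argument, then $\qf$ kills $\ker\rho$. If $\tf$ kills $X$ in the second argument, then $X=0$.
\item If $\qf$ kills $Y(X)$, then it kills $\ker\rho$.
\item Suppose $\tf$ kills $\ker\lambda$ and $\qf$ kills $\ker\rho$. Then $\tf\qf$ kills $Y(X)$. Moreover, $\tf\otimes\id_w\otimes\qf$ kills every $s\in\Theta(X)(uwv)$ whose component on $w$ is zero. In particular, $\tf\pf\qf$ kills $\Theta(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x\in X(u,wv)$ with $\rho(x)=0$, and let $\psi\in\qf$ have source $v$. Choose a frame containing the entries of $w$. Then $\hat\sigma^l\otimes\theta_w\otimes\psi$ kills $x$ for large $l$. Absorb the first $l+k$ copies of $\varpi$ in this equation. The terms with $\hat\xi_i$ factor through $\rho(x)$, so we are left with $\Omega(\hat\sigma^{l+k})\otimes\psi x=0$. Thus $\psi x=0$ on every $S_\sigma$. For the second claim, insert $\hat\sigma^l$ and absorb it.

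(ii) This follows from Remark \ref{rem:split}.

(iii) Let $\delta\in\tf$ and $\psi\in\qf$, and apply $\delta\otimes\psi$ to $X^\flat(u,v)$. The result is zero if the source of $\delta$ is a proper prefix of $u$ or the source of $\psi$ is a proper suffix of $v$. Otherwise $\delta$ has source $u$. It is then a sum of operators that insert a column at the cut and of operators that insert all their alternating tensors before the last column of $u$. Both kinds act as zero.

Now consider $s$. At a cut in $u$, including its right end, $s$ is killed by absorbing all columns up to $v$, and hence by $\psi$. Symmetrically, at a cut in $v$ it is killed by $\delta$. At a cut in $w$ it lies in $\ker(\lambda\rho)=\ker\lambda+\ker\rho$. So $(\delta\otimes\id_w\otimes\psi)s$ vanishes at every cut. Finally, if $\phi\in\pf$, then any section of the form $(\id\otimes\phi\otimes\id)s'$ has component zero on the target of $\phi$.
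\end{proof}

We now pass from modules to cut modules.

\begin{defn}
For a module $M$, let $X(M)(u,v)$ be the universal sheaf with maps
\[
\eta\colon M(uwv)\to X(M)(u,v)\otimes\Omega(w)
\]
that are natural in $w$. Thus it is generated by symbols $[\xi,y]$ with $\xi\in\Omega(w)^\vee$ and $y\in M(uwv)$, subject to bilinearity and $[\xi,\phi y]=[\xi\circ\Omega(\phi),y]$. It is a cut module, where $\lambda$ and $\rho$ enlarge the middle word. Let $X'(M)$ be its quotient by the cut submodule $\tf\cdot\ker\lambda$.
\end{defn}

Both functors are right exact, and $\eta$ induces a map $M\to\Theta(X'(M))$. An ideal that kills $M$ kills $X(M)$ in either argument. By \eqref{eq:split},
\begin{equation}\label{eq:Xfree}
X(P^z)(u,v)=\bigoplus_{z=z'z''z'''}P^{z'}(u)\otimes\Omega(z'')^\vee\otimes P^{z'''}(v),
\end{equation}
and here $\eta$ is the sum of the maps $\id\otimes\Omega\otimes\id$. In particular, if $M$ has bounded size, then $Y(X'(M))$ and $\Theta(X'(M))$ are explicit.

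\begin{lem}\label{lem:lift}
Let $Q^1\to Q^0\to M\to0$ be a finite free presentation, and let $\sigma$ be a chart whose frame contains the entries of the words of its generators and relations.
\begin{enumerate}
\item For each section $x$ of $X'(M)(u,v)\otimes\Omega(w)$ over $S_\sigma$ there are a bounded $k$ and $\tilde x\in M(u\varpi^kwv)$ with $\eta(\tilde x)=\Omega(\hat\sigma^k)\otimes x$.
\item Let $y\in M(uwv)$, and suppose $\eta(y)$ vanishes in $X'(M)(u,v)\otimes\Omega(w)$ over $S_\sigma$. Then, for bounded $k$, inserting $\hat\sigma^k$ after $u$ takes $y$ into $(\tf\pf\otimes\id_v)M$.
\item Over $S_\sigma$ the module $Y(X'(M))$ has bounded size.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $X(P^z)$ this follows from \eqref{eq:Xfree} and Lemma \ref{lem:density}. The general case follows by lifting $x$ to $X(Q^0)$.

(ii) Lift $y$ to $Q^0$. Since $\ker\lambda$ is exact, over $S_\sigma$ we can write $\eta(y)=x_0+\sum_j\delta_jx_j$. Here $x_0$ comes from $X(Q^1)$, each $x_j$ is killed by absorbing a suffix $w_j$ of $u$, and $\delta_j\in\tf$ acts to the left of $w_j$. These data are bounded, as they solve a linear system in a fixed width. Choose lifts as in (i) with a common $k$, taking $\tilde x_0$ from $Q^1$.

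On a free module the kernel of $\eta$ is $(\id\otimes\pf\otimes\id)Q^0$. Hence $\tilde x_j$ lies in the image of $\pf$ acting into the interval $w_j\varpi^kw$, and $\delta_j\tilde x_j\in(\tf\pf\otimes\id_v)Q^0$. For the same reason,
\[
(\id_u\otimes\hat\sigma^k\otimes\id_{wv})y-\tilde x_0-\sum_j\delta_j\tilde x_j\in(\id_u\otimes\pf\otimes\id_v)Q^0.
\]
Inserting after $u$ a further power of $\hat\sigma$ that lies in $\tf$ proves the claim.

(iii) In \eqref{eq:Xfree}, separate the summands in which a boundary column is occupied by a column of $z$ from the others. On the others, absorption is induced by the surjection $A\otimes\Oc\to V$. So $X(P^z)^\flat$ has a finite filtration whose factors are free away from the boundary columns, on words of total width at most $|z|$. In a boundary column they carry a shift of $A$ or the kernel of $A\otimes\Oc\to V$. By \eqref{eq:koszulY}, $H_i(Y(X(P^z)))$ vanishes in widths above $i+|z|+2$. Thus $Y(X(P^z))$ has bounded size by Lemma \ref{lem:size}(i). By Remark \ref{rem:split}, $Y(X'(M))$ is the quotient of $Y(X(Q^0))$ by the image of $Y(X(Q^1))$ and by the image of $\tf$ acting before the left boundary column. Both images have generators of bounded size.
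\end{proof}

Without the bounds, (i) and (ii) hold for every module once the frame is large enough, because $X'$ commutes with filtered colimits.

\section{Bounding Free Resolutions}\label{sec:res}
We now set up the induction.

\begin{defn}
A module on $\Pc_e$ has \emph{level $h$} if it is killed by a power of $\df_{d,h(d)+1}$ for some $d\ge1$ with $\|o(h)\|\le d\le e$. If $h\neq0$, such a module has \emph{type} $(S_1,\dots,S_b)$, where the $S_i\subseteq H$ are nonempty and closed, if it is killed by
\[
\tf\,\pf_{S_1}\tf\,\pf_{S_2}\cdots\tf\,\pf_{S_b}\tf
\]
for some determinantal ideal $\tf$. The \emph{weight} of the type is $\sum(\dim S_i+1)$. When a level or type is specified, these data count towards the size of the module.
\end{defn}

Every module has the Hilbert polynomial of $\PP^c$ as a level, since then $\df_{d,h(d)+1}=0$.

\begin{rem}\label{rem:types}
(i) By Proposition \ref{prop:ideals}(i) and \eqref{eq:pigeon}, a module of level $h\ne0$ has a type $(H,\dots,H)$ of bounded size.

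(ii) A module of weight zero is killed by a bounded power of some $\df_{d,h(d)}$, by Remark \ref{rem:det}(i). After truncation it has level $h'=h_{d,h(d)-1}$, and $o(h')<o(h)$.

(iii) A module of level $0$ vanishes above a bounded width, so it is $r$-regular for bounded $r$.
\end{rem}

\begin{lem}[Reduction Lemma]\label{lem:reduction}
Let $G_\mu(n)$ be the least $r\ge n$ such that all modules of level $h$, weight at most $\mu$ and size at most $n$ are $r$-regular. There is a primitive recursive function $\Phi$, depending only on $c$, such that $G_\mu\le\Phi\circ(G_{\mu-1}\circ\Phi)^3$ for all $\mu\ge1$.
\end{lem}

\begin{proof}
Let $M$ have type $(S,S_2,\dots,S_b)$, and write the ideal that kills it as $\tf\pf\qf$ with $\pf=\pf_S$. Put $X=X'(M)$, $Y=Y(X)$ and $\Theta=\Theta(X)$. Fix a frame as in Lemma \ref{lem:lift} and a basis of charts. By Lemma \ref{lem:kill}(i), $\qf$ kills $\ker\rho$. If $\mathfrak n=\df_{d,h(d)+1}^N$ kills $M$, then $\mathfrak n^2$ kills $Y$ and $\Theta$, because every cut has one of the two factors entirely on one side. So all modules below have level $h$.

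\emph{Step 1.} Over each chart, $Y$ is a module over a larger polynomial ring $B$. It has bounded size by Lemma \ref{lem:lift}(iii) and type $(S_2,\dots,S_b)$ by Lemma \ref{lem:kill}(iii). Hence it is $r_1$-regular with $r_1=G_{\mu-1}(\Phi(n))$, and so is $\Theta$ by Lemma \ref{lem:theta}. We now count $r_1$ among the data. Lemma \ref{lem:size}(iii) gives a module $M^+=\Gamma(\Theta(m))$ of bounded regularity whose truncation has bounded size. Choose a chart $\tau$ and consider the exact sequence
\begin{equation}\label{eq:four}
0\to L\to M\xrightarrow{\ \iota\ }M^+\to C\to0,\qquad\iota(y)=\tau^m\eta(y).
\end{equation}

\emph{Step 2.} After truncation, $C$ has bounded size. It is killed by $\tf\pf\qf$, by Lemma \ref{lem:kill}(iii). Let $s\in M^+(uv)$ represent a generator of $C$, where the cut is arbitrary. Apply Lemma \ref{lem:lift}(i) to $x=s_{u,v}/\tau^m$. The component of
\[
(\id_u\otimes\hat\tau^k\otimes\id_v)s-\iota(\tilde x)
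\]
on $\varpi^k$ vanishes over $S_\tau$, so it is killed by a bounded power $\tau^l$. After inserting $\hat\tau^l$ next to $\varpi^k$, the component on $\varpi^{k+l}$ vanishes everywhere. Lemma \ref{lem:kill}(iii) now shows that $\tf\la\hat\tau^j\ra\qf$ kills the truncation of $C$ for some bounded $j$.

By Proposition \ref{prop:ideals}(ii), applied at the factors of the words of the generators, this module has type $(S',S_2,\dots,S_b)$ with data of bounded size. Here $S'=S\cap\{\tau^j=0\}$ has smaller dimension than $S$. If $S'$ is empty, then $\pf_{S'}$ is the unit ideal and we omit it. Hence $C$ is $r_2$-regular with $r_2=G_{\mu-1}(\Phi(r_1))$.

\emph{Step 3.} Count $r_2$ among the data. By Lemma \ref{lem:size}(ii), a truncation of $L$ has bounded size. If $y$ is one of its generators, then $\eta(y)$ vanishes over $S_\tau$ at every cut. By Lemma \ref{lem:lift}(ii), $\la\hat\tau^j\ra\qf$ kills $y$ for some bounded $j$. As in Step 2, the truncation of $L$ has a type of smaller weight. So it is $r_3$-regular with $r_3=G_{\mu-1}(\Phi(r_2))$. The sequence \eqref{eq:four} now shows that $M$ is $\Phi(r_3)$-regular.
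\end{proof}

\begin{prop}\label{prop:regular}
There is a primitive recursive function $g$ such that every module of size at most $n$ is $F_{\omega^c+1}(g(n))$-regular.
\end{prop}

\begin{proof}
For $\alpha=o(h)$, let $R_\alpha(n)$ be the least $r\ge n$ such that all modules of level $h$ and size at most $n$ are $r$-regular. Take $\Phi$ primitive recursive and large enough, and use the notation of Lemma \ref{lem:recursion}. Remark \ref{rem:types}(ii) gives $G_0\le\Psi_\alpha$, and so $G_\mu\le\Psi_\alpha^{7^\mu}$ by Lemma \ref{lem:reduction}. By parts (i) and (iii) of Remark \ref{rem:types}, the hypothesis of Lemma \ref{lem:recursion} holds after enlarging $\Phi$ once more.
\end{proof}

We can now prove the main result of this section, which strengthens \cite[Theorem 5.4]{MN}.

\begin{thm}\label{thm:resolution}
There is a primitive recursive function $g$, depending only on $c$, with the following property. Every submodule $\Mb\subseteq\Fb$ of size at most $n$ has a resolution $\Fb^\bullet$ by finitely generated free $\Pb$-modules such that, for every $p\ge0$, the module $\Fb^p$ is generated in widths at most
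\[
p+F_{\omega^c+1}(g(n)).
\]
If $\Mb$ is graded, this holds for its graded minimal free resolution.
\end{thm}

\begin{proof}
Homogenize the generators of $\Mb$ in each column. They generate a submodule $N$ of $Q=\bigoplus_i\Pc(0^{d_i},-)$. Setting $x_0=1$ in all columns amounts to taking the direct limit along multiplication by $x_0$. This functor is exact, ignores truncation, and takes $Q/N$ to $\Fb/\Mb$. It also takes $\Kc$ to the analogous complex for OI-modules. By Proposition \ref{prop:regular}, $H_i(\Mb)$ therefore vanishes in widths above $i+r$, with $r$ of the stated form.

Choose a finitely generated free module $\Fb^0\to\Mb$ on generators of width at most $r$. The $i$-th homology of the kernel vanishes in widths above $i+r+1$, and we continue by induction. In the graded case choose minimal homogeneous generators at each step. This gives the minimal resolution of \cite{FN}.
\end{proof}

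In particular, the first $p$ steps can be found by classical syzygy computations in a range of widths that is known in advance. Their ranks and degrees can be bounded by a primitive recursive function of the above width bound.

\section{Persistent Chains and Gr\"obner Bases}\label{sec:groebner}
In this section we identify modules that agree after truncation and call the resulting objects \emph{germs}. They form an abelian category. By Proposition \ref{prop:regular} and Lemma \ref{lem:size}(ii), kernels and intersections of germs have tame size, that is, size at most a tame function of the data.

The functor $X$ commutes with truncation. Indeed, it suffices to check this for free modules. For any sheaf $\mathcal F$, a map from a truncation of $P^z$ to $\mathcal F\otimes\Omega$ is given by a section of multidegree $z$ on a power of the universal subscheme, and so by an element of $\mathcal F\otimes\Omega(z)$. Thus the constructions of Section \ref{sec:cut} apply to germs.

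Define an exact functor by $(\Sigma M)(w)=\varinjlim_dM(wd)$, where the limit is taken along multiplication by $x_0$ in the last column. We write $\Delta'\preceq\Delta$ if $\Delta'$ has a finite filtration whose factors are subquotients of direct sums of copies of $\Delta\oplus\Sigma\Delta$.

\begin{defn}
Let $U_0\subseteq U_1\subseteq\cdots$ be subgerms of $M$, with increments $\Delta_k=U_{k+1}/U_k$. The chain is \emph{persistent} if $\Delta_{k+1}\preceq\Delta_k$ for all $k$. It is \emph{$(\Phi,n)$-controlled} if $M$ has size at most $n$ and $U_k$ has a generating set of size at most $\Phi^k(n)$.
\end{defn}

A persistent chain is constant from its first zero increment on.

\begin{prop}\label{prop:chain}
For every tame $\Phi$ there is a tame $R$ such that each $(\Phi,n)$-controlled persistent chain is constant from index $R(n)$ on.
\end{prop}

\begin{proof}
We use induction on the level $h$ of $M$. We may enlarge $\Phi$ so that it is increasing and dominates the tame cost of each construction below. Each construction then turns a $(\Phi,n)$-controlled chain into a $(\Phi,\Phi(n))$-controlled one.

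If $h=0$, then only boundedly many $M_l$ are nonzero. A strictly increasing chain gives a controlled sequence of leading monomials in boundedly many variables, none of which is divisible by an earlier one. For a control function of level $\gamma$, such sequences have length of level at most $\gamma+\omega$ (see \cite{FFSS,Sch}). This is tame.

Let $h\ne0$, and apply Section \ref{sec:cut} with $S=H$. An \emph{ideal of index $j$} is a power, with respect to composition, of an ideal $(\tf\pf)^j\tf$ with $\tf$ determinantal. Let $\Sc_j$ be the class of germs killed by an ideal of index $j$, and let $\Sc_{-1}=\{0\}$. These classes are closed under subquotients, extensions and $\Sigma$. For any ideals one has $(\af\bfr)\circ(\af\bfr')\subseteq\af(\bfr\circ\bfr')$, as is seen by splitting both operators at the leftmost of their two cuts. Hence, if $\qf$ has index $j-1$, then $\tf\qf$ contains an ideal of index $j-1$ and $\tf\pf\qf$ contains one of index $j$. We also note the following.

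$(*)$ \emph{If $\tf$ kills $\ker\lambda$ in a cut module $Z$, and an ideal of index $j$ kills $Z$ in the second argument, then $Y(Z)\in\Sc_{j-1}$.}

Indeed, the elements killed by the successive composition powers form cut submodules, and Lemma \ref{lem:kill}(i) and (iii) apply to the factors.

Write $\preceq_j$ for the variant of $\preceq$ that also allows factors in $\Sc_{j-1}$. Call a chain a \emph{$j$-chain} if $\Delta_0\in\Sc_j$ and $\Delta_{k+1}\preceq_j\Delta_k$ for all $k$. We say that it \emph{drops} at $k$ if $\Delta_k\in\Sc_{j-1}$. We will bound the first drop of a controlled $j$-chain, and we may assume $U_0=0$.

By Remark \ref{rem:types}(i), $M$ has a type $(H,\dots,H)$ with boundedly many entries. The kernel of $M\to\Theta(X'(M))$ is the intersection of the kernels $L$ in \eqref{eq:four} for a basis of charts, so it has tame size. By Lemma \ref{lem:lift}(ii) and Remark \ref{rem:det}(ii), it has such a type with one entry fewer. Iterating, we get a filtration $M=M^0\supseteq\cdots\supseteq M^b$ of tame size. Here $M^b$ has a smaller level, and $M^i/M^{i+1}$ embeds into $\Gamma(\Theta(X^i))$ for $X^i=X'(M^i)$. Let $\tf$ now be the product of the determinantal ideals used, and form $X'$ with respect to it.

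If $j=0$, then $X(U_k)=0$ by Lemma \ref{lem:kill}(i), and the same holds for all subgerms of $U_k$. So the chain lies in $M^b$, and the induction hypothesis applies.

Let $j\ge1$. Since $M^b\in\Sc_{j-1}$, we may replace the chain by the associated graded chain in $\bigoplus_{i<b}M^i/M^{i+1}$. This is a $j$-chain with the same drops. Let $Z_k$ be the image of $X'(U_k)$ in $Z=\bigoplus X^i$. We view $Y(Z)$ as a module of level $h$ by taking the direct sum over a basis of charts. By Lemma \ref{lem:lift}(iii), the $Y(Z_k)$ form a controlled chain in it. We claim that this is a $(j-1)$-chain, and that the original chain drops whenever this one does.

By $(*)$, each $Y(Z_k)$ is killed by an ideal $\qf$ of index $j-1$. By Lemma \ref{lem:kill}, $\tf\pf\qf$ then kills $U_k\subseteq\Gamma(\Theta(Z_k))$. Call a germ \emph{reduced} if it is killed by an ideal of this form. Thus all subquotients of direct sums of copies of $\Delta_k\oplus\Sigma\Delta_k$ are reduced. Consider the maps
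\[
X'(U_k)\to Z_k\qquad\text{and}\qquad X'(U)\to X'(U'),\quad U\subseteq U'\text{ reduced}.
\]
Let $x$ be a local section of either kernel, and lift it to $\tilde x$ by Lemma \ref{lem:lift}(i). After inserting a large power of $\hat\sigma$, the element $\tilde x$ is killed by $\qf$ acting to the right of the inserted columns. This follows from Lemma \ref{lem:kill}(iii) in the first case and from Lemma \ref{lem:lift}(ii) in the second. Applying $\eta$ gives $\qf x=0$. So by $(*)$, modulo $\Sc_{j-2}$, the functor $W=Y\circ X'$ is exact on reduced germs, and $Y(Z_{k+1})/Y(Z_k)$ agrees with $W(\Delta_k)$. Also $W(\Sc_{j-1})\subseteq\Sc_{j-2}$.

Next, $X'(\Sigma\Delta)(u,v)=\varinjlim_dX'(\Delta)(u,vd)$. The part of $W(\Sigma\Delta)$ with $v\ne\emptyset$ is therefore a summand of $\Sigma W(\Delta)$. The part with $v=\emptyset$ is an extension of $\varinjlim X'(\Delta)^\flat(u,\emptyset)\otimes V_d$ by $\varinjlim X'(\Delta)^\flat(u,d)$. Hence $W(\Sigma\Delta)\preceq W(\Delta)$, and the new chain is a $(j-1)$-chain.

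Suppose finally that $W(\Delta_k)\in\Sc_{j-2}$. Then $\Theta(X'(\Delta_k))\in\Sc_{j-1}$ by Lemma \ref{lem:kill}; for $j=1$ it is zero by Remark \ref{rem:split}. The kernel of $\Delta_k\to\Theta(X'(\Delta_k))$ is finitely generated, as above. By Lemma \ref{lem:lift}(ii) it is killed by $\tf'\qf$ for some determinantal $\tf'$. So $\Delta_k\in\Sc_{j-1}$, which proves the claim.

After $j$ such replacements we reach the case $j=0$. A persistent chain in $M$ is a $b$-chain, after its first drop it is a $(b-1)$-chain, and so on. For $\alpha=o(h)$ let $R_\alpha(n)$ be the largest value of $\Phi^k(n)$, where $k$ is the index of the first zero increment of a $(\Phi,n)$-controlled persistent chain in level $h$. We have shown that $R_\alpha(n)\le\Psi_\alpha^{(b+2)^2}(n)$ with $b$ bounded in terms of $n$. We conclude by Lemma \ref{lem:recursion}, applied with a tame function that dominates $\Phi$, $(b+2)^2$ and $R_0$.
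\end{proof}

A \emph{letter} is a vector $a\in\N^c$, which may be \emph{marked}. We write a monomial $x^ue_{\pi,i}$ of $\Fb_l$ as $(i;a_1\cdots a_l)$, where $a_j$ is the exponent vector of column $j$, marked if $j\in\textnormal{im}(\pi)$. Order letters by letting marked letters be larger than unmarked ones, and lexicographically otherwise. The \emph{column lexicographic order} compares monomials first by width, then by $a_l,a_{l-1},\dots,a_1$, and last by $i$. It is a monomial order in the sense of \cite{MN}.

\begin{thm}\label{thm:groebner}
There is an ordinal $\alpha<\omega^{c+1}$, depending only on $c$, such that every submodule $\Mb\subseteq\Fb$ of size at most $n$ has a Gr\"obner basis for the column lexicographic order whose elements have width at most $F_\alpha(n)$.
\end{thm}

\begin{proof}
Let $N\subseteq Q$ be as in the proof of Theorem \ref{thm:resolution}, and put $B=K[x_1,\dots,x_c]$. Then $\Sigma Q=(B\otimes Q')\oplus(B\otimes Q)$, where $Q'=\bigoplus_{d_i>0}\Pc(0^{d_i-1},-)$ accounts for a marked last column. For a letter $a$, let $\partial_aN$ consist of the coefficients of $a$ in those elements of $\Sigma N$ that involve no larger letter. For a string $u$ of letters define $\partial_uN$ by iteration, reading $u$ from the right. Dehomogenization commutes with these operations. So $(i;u)$ is a leading monomial of $\Mb$ if and only if the $i$-th basis vector is a leading term of the vector space $(\partial_uN)(\emptyset)$.

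The germ $\partial_aN$ increases with $N$ and with each coordinate of $a$, and it contains $N$ if $a$ is unmarked. For $N\subseteq N'$, the quotient $\partial_aN'/\partial_aN$ is a subquotient of $\Sigma(N'/N)$.

We first show that the germ $\bigoplus_ax^a\otimes\partial_aN$ over $B$ has tame size. To obtain it, project $\Sigma N$ to $B\otimes Q'$ and intersect it with $B\otimes Q$. Then pass to leading forms with respect to $x_1,\dots,x_c$ in turn. Leading forms are found by homogenizing the generators with a new variable $t$ of $B$, saturating, and setting $t=0$. The chain of colons by the powers of $t$ is controlled by a tame function. It is persistent, since multiplication by $t$ embeds each increment into the previous one. So Proposition \ref{prop:chain} applies. It follows that all $\partial_aN$ have uniformly tame size, and that $\partial_aN$ does not change if the coordinates of $a$ are cut off at a certain tame bound.

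Call $u$ \emph{strict} for $N$ if, as $u$ is read, every unmarked letter enlarges the current germ, and no coordinate of a letter can be lowered without changing its effect. If $(i;u)$ is a leading monomial of $\Mb$ that is minimal under OI-divisibility, then $u$ is strict. It has at most $n$ marked letters. It therefore suffices to bound the length of strict strings of unmarked letters, together with the size of the resulting germ.

Consider such a string $u$ with letters in a set $D\subseteq\N^c$ that is the complement of a monomial ideal. The number of elements of $D$ of degree at most $t$ is eventually the Hilbert polynomial $h_D$ of a subscheme of $\PP^c$. Its Gotzmann number is bounded in terms of the generators of the ideal, and $o(h_D)$ decreases strictly when $D$ shrinks. We use induction on $o(h_D)$. If $D$ is empty, so is $u$.

Otherwise put $N_0=N$ and $N_{k+1}=\sum_{a\in D}\partial_aN_k$. This chain is persistent and controlled by a tame function, so it reaches its limit $N^D$ after a tame number $k$ of steps. Every string over $D$ takes $N$ into $N^D$. Let $v$ list all elements of $D$ below the cutoffs for $N_0,\dots,N_k$, repeated $k$ times. Then $v$ has tame size and $\partial_vN=N^D$. Reading from the right, match the letters of $v$ greedily with letters of $u$ that are coordinatewise at least as large. Once all of $v$ is matched, the current germ is $N^D$, and $u$ must end. Hence $u$ consists of at most $|v|$ single letters and at most $|v|$ segments, each of which has its letters in $D\setminus(a+\N^c)$ for some letter $a$ of $v$. Each segment is strict for the germ that precedes it.

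Let $R_\alpha(n)$ be the maximum of $n+|u|$ plus the size of $\partial_uN$, taken over all such data with $o(h_D)=\alpha$ and with $N$ and $D$ of size at most $n$. We have shown that these functions satisfy the hypothesis of Lemma \ref{lem:recursion} for a tame $\Phi$. So $R_{\omega^c}$ is tame.
\end{proof}

\section{Clocks and the Lower Bound}\label{sec:lower}
In this section $K$ is arbitrary and $c\ge2$. Let $\epsilon_1,\dots,\epsilon_c$ be the unit vectors of $\N^c$. We compare letters coordinatewise. The unmarked zero is called a \emph{blank}, marked letters are called \emph{markers}, and $\bullet$ is the marked zero.

A \emph{net} with $d$ markers consists of finitely many \emph{states} $q$ and \emph{rules} $(q;u)\leftrightarrow(q';u')$. Here $u$ and $u'$ are strings of equal length, each with $d$ markers, that begin and end with $\bullet$. A position of a rule is \emph{active} unless it is $\bullet$ on both sides. We regard a rule as a difference of two monomials in $\bigoplus_q\Fb^{\OI,d}$. A \emph{move} joins the two terms of a monomial multiple of an OI-image of a rule. A \emph{configuration} is a monomial up to inserting and deleting blanks. Every finite path of configurations can be realized in a single width, as one sees by placing the columns in $\mathbb Q$.

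\begin{defn}
A \emph{clock of value $N$} is a net with two distinguished states $s\ne f$ and some oriented rules, called \emph{ticks}, that change only the state. The connected component $\Cc$ of $(s;\bullet^d)$ must satisfy the following conditions.
\begin{enumerate}
\item The configurations in $\Cc$ with state $s$ or $f$ are exactly $(s;\bullet^d)$ and $(f;\bullet^d)$.
\item Some function $\Cc\to\N$ takes the values $0$ and $N$ at these two configurations, increases by one along ticks, and is constant along all other moves.
\end{enumerate}
\end{defn}

For example, a chain of $N$ ticks with nine idle markers is a clock $\Gc_N$ of value $N$.

For $\alpha=\sum_i\omega^{c-i}\alpha_i<\omega^c$ put $\bar\alpha=4(\alpha_1+1,\alpha_2,\dots,\alpha_c)$. We call a clock \emph{$\alpha$-small} if it has the following two properties.
\begin{enumerate}
\item[(a)] Each rule has at most two active positions, and all its markers are $\bullet$. Each of its other letters $a$ satisfies $a_i\le\bar\alpha_i+3$ for all $i$, and $a_i<\bar\alpha_i$ implies $a_k\le3$ for all $k>i$.
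\item[(b)] In $\Cc$ all markers are $\bullet$, and no letter is $\ge(\bar\alpha_1,\dots,\bar\alpha_{j-1},\bar\alpha_j+2,0,\dots,0)$ for any $j\in[c]$.
\end{enumerate}
Condition (b) persists when $\alpha$ increases.

In the next two lemmas each rule is replaced by two chains of new states, one attached to each of its sides, and a \emph{middle rule} that joins their ends. Ticks are kept as they are.

\begin{lem}\label{lem:markers}
An $\alpha$-small clock can be converted into an $(\alpha+1)$-small clock of the same value with nine markers.
\end{lem}

\begin{proof}
Put $a=\overline{\alpha+1}+\epsilon_1$ and $a'=\overline{\alpha+1}+\epsilon_2$. These letters are incomparable, and by (b) no letter in $\Cc$ lies above either of them. Three fixed markers delimit a work area and a blank store, which holds six spare markers. We write old configurations in the work area with each marker replaced by $a$.

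Call a position of a rule \emph{relevant} if it is active or is the nearest inactive position on either side of an active one. There are at most six. The chain for a side $(q;u)$ first turns letters $a$ into markers, from left to right, once for each relevant marker of $u$. Each such step erases a marker in the store. Then, in each resulting gap of the work area, the chain turns $a$ into $a'$ as often as $u$ has irrelevant markers there. Its end is reached only if every $a$ has been used, and then the new markers stand exactly at the relevant positions.

The middle rule is the old rule with its irrelevant positions deleted. Its active positions lie in gaps that contain no $a'$, so it acts exactly as the old rule does. No move within a chain, in either direction, changes the old configuration that is represented.

Finally, we attach to each of $s$ and $f$ a sequence of steps that erase the old markers one at a time from the right, ending in the new states $s$ and $f$. These steps are simulated in the same way, except that the middle rule returns the erased marker to the store. By (i) they only meet otherwise blank configurations. All new rules satisfy (a), and the only new letters are $a$ and $a'$, which satisfy (b) for $\alpha+1$.
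\end{proof}

\begin{lem}\label{lem:exponents}
Let $\lambda\le\omega^c$ be a limit ordinal. A $\lambda[N]$-small clock with nine markers can be converted into a clock of the same value with the following property. If $\lambda<\omega^c$, it is $\lambda$-small with nine markers. If $\lambda=\omega^c$, it has twelve markers, and its rules have at most two active positions and entries at most $1$.
\end{lem}

\begin{proof}
Let $\lambda<\omega^c$ and $\beta=\lambda[N]$. Let $j<c$ be the last index with $\lambda_j\ne0$. For a letter $a$ let $a^\circ=(a_1,\dots,a_j,0,\dots,0)$, and call $a$ \emph{large} if $a\ge\bar\beta^\circ$. Letters of rules that are not large already satisfy (a) for $\lambda$.

The chain for $(q;u)$ first \emph{flags} one column for each large letter $a$ of $u$, in the same position relative to the markers, by $a^\circ\leftrightarrow a^\circ+2\epsilon_j$. It then subtracts $a-a^\circ$ from these columns, one unit at a time, by rules that list all flagged columns. By (b) the flagged columns are the only ones above $\bar\beta^\circ+2\epsilon_j$, so these rules cannot act elsewhere. The middle rule is the old rule with each large $a$ replaced by $a^\circ+2\epsilon_j$. Together, the two chains and the middle rule act exactly as the old rule does. All new rules satisfy (a) for $\lambda$. A flagged column has $i$-th entry at most $\bar\lambda_i+1$ for $i<j$, and $j$-th entry at most $\bar\beta_j+3<\bar\lambda_j$. So (b) holds for $\lambda$.

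For $\lambda=\omega^c$, add a store with two spare markers. The chain for $(q;u)$ moves these, one at a time, onto the unmarked active positions, and then subtracts the letters of $u$ from the marked columns one unit at a time. The middle rule changes only the state.
\end{proof}

\begin{prop}\label{prop:clock}
For each $\alpha\le\omega^c$ there is an operation $T_\alpha$ that turns any clock of value $N\geq1$ into a clock of value $F_\alpha(N)$ with a single tick. It adds a fixed set of markers, states and rules, and it replaces each old tick by a fixed number of rules.
\end{prop}

\begin{proof}
We first describe an operation $T_\alpha^\gamma$ that depends on the numerical code $\gamma\ge7$ of a deterministic register program. Append $4\|\alpha\|+\gamma$ ticks to the given clock, and let $N'$ be its new value.

A \emph{counter} is a gap between two fixed markers whose letters are multiples of $\epsilon_c$. Its value is their total degree, and it is changed by the rule $0\leftrightarrow\epsilon_c$. As in \cite{MM}, the clock can be called from several sites. A call puts one unit into a counter belonging to its site and enters $s$, and it returns from $f$ by removing this unit. Each tick is replaced by one rule per site, which requires the unit of this site and increments a designated counter. By the clock axioms, a call joins its entry with counter value $y$ to its exit with value $y+N'$, and it joins no other entries or exits.

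A \emph{register} is a pair of counters with sum $N'$. It is tested for zero by a backward call and then a forward call on the second counter. So we can simulate the steps of a deterministic program with registers bounded by $N'$. Two of its configurations are connected by these steps exactly if their runs meet. We only use programs that first check that their scratch registers are zero, stopping otherwise, and that finish by clearing these registers and restoring their input. Such a program never connects a valid input to a different input.

Call the pair of strings of a rule its \emph{shape}, and count ticks as a separate shape. We consider the finitely many shapes allowed by (a) with nine markers, or by Lemma \ref{lem:exponents} if $\alpha=\omega^c$. We add an area with this number of markers, on which the shapes act. States of the net to be simulated are coded by $k$-tuples of numbers at most $N'$, with $k$ specified below, where $s=(0,\dots,0)$ and $f=(1,0,\dots,0)$.

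In a \emph{main state}, registers hold two such tuples $(q,q')$, and $q'$ may be changed freely. For each shape, two programs leave the main state. The first runs the program $\gamma$ on $(\gamma,\alpha,N,q,q')$ and the shape. The second does the same after exchanging the two tuples. Their accepting states are joined by a rule of this shape. Thus configurations in the main state are connected exactly as in the net whose rules are those accepted by $\gamma$. A new state $s$ is joined to the main state by calls that fill the second counters of all registers. A new state $f$ is joined to it by such calls followed by one increment. These calls can be undone completely only if all registers are zero. Hence, if the accepted net is a clock, the result is a clock of the same value. If both this net and the given clock are $\alpha$-small, then so is the result. The counters satisfy (b) because $c\ge2$.

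Now define nets $\Cc^\gamma_{\alpha,N}$ as follows. Let $\Cc^\gamma_{0,N}=\Gc_{N+1}$. Obtain $\Cc^\gamma_{\alpha+1,N}$ from $(T_\alpha^\gamma)^{N+1}(\Gc_N)$ by the construction of Lemma \ref{lem:markers}. Obtain $\Cc^\gamma_{\lambda,N}$ from $\Cc^\gamma_{\lambda[N],N}$ by the construction of Lemma \ref{lem:exponents}. These definitions make sense whatever the program $\gamma$ does.

Unwinding them, $\Cc^\gamma_{\alpha,N}$ with $\alpha>0$ arises from $N+1$ identical blocks by at most $c+1$ rule-by-rule replacements. A block consists of two copies of the program for each shape, together with chains that load the constants. So the states and rules can be indexed by tuples of numbers at most $N'$, of a length $k$ that depends only on $c$. Whether two given states are joined by a rule of a given shape can be decided by arithmetic on these indices, in space $O(\log N')$ with a constant that depends only on $c$. A fixed number of registers bounded by $N'$ can simulate this much space. Thus a single register program decides this question for all $\gamma$, $\alpha$ and $N$. Let $\gamma$ be its code and put $T_\alpha=T_\alpha^\gamma$.

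Then $T_\alpha$ simulates $\Cc^\gamma_{\alpha,N}$. By induction on $\alpha$ and Lemmas \ref{lem:markers} and \ref{lem:exponents}, this net is a clock of value $F_\alpha(N)$, and it is $\alpha$-small if $\alpha<\omega^c$.
\end{proof}

We are now in a position to show that the level in Theorem \ref{thm:resolution} cannot be lowered.

\begin{thm}\label{thm:lower}
Let $c\ge2$. For all large $n$ there is a graded submodule $\Mb\subseteq\Fb$ of size $O(n)$, generated by binomials and monomials, with the following properties.
\begin{enumerate}
\item In every free resolution of $\Mb$, the module $\Fb^1$ has a basis element of width at least $F_{\omega^c+1}(n)$.
\item For every monomial order, every Gr\"obner basis of $\Mb$ has an element of width at least $\frac12F_{\omega^c+1}(n)$.
\end{enumerate}
\end{thm}

\begin{proof}
The clock $T_{\omega^c}^{n+1}(\Gc_n)$ has size $O(n)$ and value $N=F_{\omega^c+1}(n)$. Apply $T_1$ to it. The resulting clock simulates $\Cc^\gamma_{1,N}$, which writes more than $N$ markers as letters on every path from $s$ to $f$. So its two blank configurations are connected in some width, but not in any width below $N$.

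The first marker never moves, and no rule changes or tests its column. Make each rule homogeneous by multiplying one side by a power of $x_{1,1}$, which is a variable in this column. Let $\Mb$ be generated by the resulting binomials and the basis elements $e_s$ and $e_f$ of $\Fb=\bigoplus_q\Fb^{\OI,d}$.

For a syzygy of these generators and a column $i$, consider its component at $e_s$. Let $\chi_i$ be the sum of the coefficients of the monomials $x_{1,i}^ke_\pi$ with $\pi(1)=i$ and $k\ge0$ in this component. The syzygies on which all $\chi_i$ vanish form a submodule. A path from $s$ to $f$ gives a syzygy outside this submodule.

On the other hand, consider a width $l<N$. Define a linear form on $\Fb_l$ as follows. It is $1$ on each monomial whose first marker is in column $i$ and which, after setting $x_{1,i}=1$, is connected in width $l$ to some $e_{\pi,s}$. It is $0$ on all other monomials. This form vanishes on the submodule generated by the binomials and $e_f$. By clock axiom (i), it agrees with $\chi_i$ on the submodule generated by $e_s$. So all $\chi_i$ vanish on syzygies of width $l$.

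Hence the syzygy module is not generated in widths below $N$. Since $N$ exceeds the widths of the generators, $H_1(\Mb)$ is nonzero in some width at least $N$. This gives (i). By \cite[Theorem 4.6]{MN}, the syzygies of a Gr\"obner basis of width $W$ are generated in widths at most $2W$. So (ii) follows from (i).
\end{proof}

\begin{rem}\label{rem:open}
For $c\ge2$, Theorems \ref{thm:resolution} and \ref{thm:lower} determine the growth of the widths in free resolutions up to a primitive recursive change of the argument. For Gr\"obner bases one would like to have the same upper bound for every monomial order, and we do not prove this. Theorem \ref{thm:groebner} places the level between $\omega^c+1$ and $\omega^{c+1}$ for one order. Its proof uses that a column is compared completely before the next one, so it does not cover the row-by-row order of \cite[Example 3.2]{MN}. We also do not know whether Theorem \ref{thm:resolution} is optimal for $c=1$.
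\end{rem}

\end{document}
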